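\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sB}{\mathfrak{B}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introbounded}{Theorem~\ref{thm:bounded}}

\title{Minkowski Diversities and Their Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant, Huber, Moulton and Tupper determined which {\em diversities} $\delta$ on $\RR^d$ equal the {\em generalized circumradius} with respect to some convex body $K$. Their proof extends $\delta$ to the space of convex bodies and finds $K$ there by maximizing volume. We give a short proof which evaluates $\delta$ only on finite sets and writes $K$ down explicitly: if $u$ is a longest vector with $\delta(\{0,u\}) \leq 1$, then $K = \{x : \delta(\{0,u,x\}) \leq 1\}$ will do.
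\end{abstract}

By what factor must a shape be scaled before it can be slid over a given set of points? For the unit disc the answer is the classical circumradius. For an arbitrary {\em convex body} $K \subseteq \RR^d$ (compact, convex and with an interior point) it is the {\em generalized circumradius}
\[R(A,K) = \inf\{\lambda \geq 0 : \mbox{some translate of $A$ lies in $\lambda K$}\},\]
defined for bounded $A \subseteq \RR^d$. We refer to $K$ as the {\em kernel}.

The functions $R(\cdot,K)$ can be recognized without knowing the kernel, using the {\em diversities} of Bryant and Tupper \cite{BT12}. A non-negative function $\delta$ on the finite subsets of a set $X$ makes $(X,\delta)$ a diversity when it obeys two axioms:
\begin{enumerate}
\item[(D1)] $\delta(A) = 0$ exactly when $|A| \leq 1$;
\item[(D2)] $\delta(A \cup C) \leq \delta(A \cup B) + \delta(B \cup C)$ whenever $B$ is non-empty.
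\end{enumerate}
Taking $C$ empty and $B$ a singleton shows that adding a point never decreases $\delta$, so $\delta$ is {\em monotonic} under inclusion. A diversity on $\RR^d$ is a {\em Minkowski diversity} if it is the restriction to finite sets of $R(\cdot,K)$ for some convex body $K$. A real-valued set function $f$ is {\em sublinear} if
\[f(A+B) \leq f(A) + f(B) \qquad \mbox{and} \qquad f(\lambda A) = \lambda f(A)\]
for all $A,B$ in its domain and all $\lambda \geq 0$, where $A+B = \{a+b : a \in A,\, b \in B\}$.

Our purpose is to give a simpler proof of the main theorem of Bryant, Huber, Moulton and Tupper \cite{BHMT}.

\begin{intromain}
A diversity $(\RR^d,\delta)$ is a Minkowski diversity if and only if it is sublinear and any two finite sets $A,B$ have translates $A+a$, $B+b$ with
\[\delta((A+a) \cup (B+b)) \leq \max\{\delta(A),\delta(B)\}.\]
\end{intromain}

The difficulty is to produce a kernel from $\delta$, and in \cite{BHMT} this takes four stages. First $\delta$ is shown to depend only on convex hulls and to be Lipschitz in the Hausdorff metric. It is then extended to convex bodies by polytope approximation. The condition on unions is transferred to the extension by a subsequence argument. Finally the kernel is chosen to have maximum volume among the bodies of value at most one, which calls for compactness in the space of convex bodies. We are not aware of another proof. Gonz\'alez Merino \cite{GM} applies the theorem to characterize the case of symmetric kernels, and Bryant and Tupper \cite{BT24} describe the extension more directly, as a supremum over finite subsets.

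The proof given here needs none of the four stages. We take a vector $u$ of greatest Euclidean length with $\delta(\{0,u\}) \leq 1$ and put
\[K = \{x \in \RR^d : \delta(\{0,u,x\}) \leq 1\}.\]
A set of diversity at most one has no room for two different translates of $\{0,u\}$. So when the condition on unions is applied to two such sets, both containing $\{0,u\}$, it cannot move one relative to the other. This lets us assemble every finite subset of $K$ from triples.

Fixing the position of a body by means of a diameter is a known idea in convex geometry. The closest instance we know is due to Webster \cite[p.~301]{Webster}, as reported and generalized by Klain \cite{Klain}: if two compact convex sets have the same diameter, and each triangle in the first has a translate in the second, then the whole of the first has a translate in the second. See \cite{ACR} for a use of diameters in geometric tomography. Those results compare two bodies which are already given, whereas here the idea serves to construct a body from the axioms. We do not rely on them.

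For completeness we also derive the version for bounded sets, which is likewise from \cite{BHMT}.

\begin{introbounded}
A real-valued function $f$ on the bounded subsets of $\RR^d$ equals $R(\cdot,K)$ for some convex body $K$ if and only if it is monotonic and sublinear and its restriction to finite sets is a Minkowski diversity.
\end{introbounded}

Apart from elementary compactness in $\RR^d$, the only result we quote is that every convex function $\RR^d \rightarrow \RR$ is continuous \cite[Corollary~10.1.1]{Rockafellar}. Throughout, $\|\cdot\|$ is the Euclidean norm.

\section{Properties of the generalized circumradius}

We start with the facts which give the easy direction of both theorems. They are all known (see \cite{BHMT}), and we prove them to keep the paper self-contained.

\begin{prop} \label{prop:R}
Let $K$ be a convex body in $\RR^d$.
\begin{enumerate}
\item[(a)] On bounded sets, $R(\cdot,K)$ is finite, monotonic and sublinear.
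\item[(b)] For bounded $A,B$ there are $a,b \in \RR^d$ with
\[R((A+a) \cup (B+b),K) \leq \max\{R(A,K),R(B,K)\}.\]
\item[(c)] On finite sets, $R(\cdot,K)$ is a diversity.
\end{enumerate}
\end{prop}
\begin{proof}
Translate $K$ so that $0$ is an interior point. Then $\lambda K$ grows with $\lambda$ and eventually contains any bounded set, so $R(\cdot,K)$ is finite. Monotonicity, translation invariance and $R(\lambda A,K) = \lambda R(A,K)$ are immediate from the definition.

Let $r = R(A,K)$ and $s = R(B,K)$, where we may assume that $A$ and $B$ are non-empty. The sets $\{x : A + x \subseteq \lambda K\}$ for $\lambda > r$ are non-empty, compact and nested. They therefore share a point $a$, and $A + a \subseteq \bigcap_{\lambda > r} \lambda K = rK$. In the same way $B + b \subseteq sK$ for some $b$. Hence
\[A + B + a + b \subseteq (r+s)K \qquad \mbox{and} \qquad (A+a) \cup (B+b) \subseteq \max\{r,s\}K,\]
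which completes (a) and (b).

The inclusion $A + a \subseteq rK$ shows that $r = 0$ only when $|A| \leq 1$, and the converse is clear, so (D1) holds. Axiom (D2) follows from (a) and translation invariance, because $(A \cup C) + p \subseteq (A \cup B) + (B \cup C)$ for any $p \in B$.
\end{proof}

\section{Characterizing Minkowski diversities}

Given a diversity $(\RR^d,\delta)$ and a finite set $S$ containing $0$, write
\[K_S = \{x \in \RR^d : \delta(S \cup \{x\}) \leq 1\}.\]
The kernel will be one of these sets. We first record two consequences of sublinearity, of which (a) appears with the same proof in \cite{BHMT}.

\begin{lem} \label{lem:KS}
If $(\RR^d,\delta)$ is a sublinear diversity, then
\begin{enumerate}
\item[(a)] $\delta$ is translation invariant;
\item[(b)] each $K_S$ is convex and compact.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $\delta(A+x) \leq \delta(A) + \delta(\{x\}) = \delta(A)$, and translating back by $-x$ gives equality.

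(b) For $0 \leq \theta \leq 1$,
\[S \cup \{\theta x + (1-\theta)y\} \subseteq \theta(S \cup \{x\}) + (1-\theta)(S \cup \{y\}).\]
By monotonicity and sublinearity, $x \mapsto \delta(S \cup \{x\})$ is therefore convex, and hence continuous. So $K_S$ is convex and closed. In particular $\delta(\{0,x\})$ attains a minimum $m$ on the unit sphere, and $m>0$ by (D1). Every $x \in K_S$ satisfies $m\|x\| \leq \delta(\{0,x\}) \leq 1$, so $K_S$ is bounded.
\end{proof}

\begin{thm} \label{thm:main}
A diversity $(\RR^d,\delta)$ is a Minkowski diversity if and only if it is sublinear and any two finite sets $A,B$ have translates $A+a$, $B+b$ with
\begin{equation} \label{eq:union}
\delta((A+a) \cup (B+b)) \leq \max\{\delta(A),\delta(B)\}.
\end{equation}
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{prop:R}(a) and (b). For sufficiency, note that by Lemma~\ref{lem:KS}(a) we can always take $a=0$ in \eqref{eq:union}. Let $u$ be a vector of greatest Euclidean length in the compact set $K_{\{0\}}$, and put
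\[S = \{0,u\}, \qquad K = K_S.\]
We claim that for every non-empty finite set $A$,
\begin{equation} \label{eq:claim}
\delta(A) \leq 1 \quad \Longleftrightarrow \quad \mbox{some translate of $A$ lies in $K$.}
\end{equation}

Suppose that $\delta(A) \leq 1$. As $\delta(S) \leq 1$, condition \eqref{eq:union} gives $t$ with $\delta(S \cup (A+t)) \leq 1$. By monotonicity, $A+t \subseteq K$.

For the converse, consider finite sets $B,C \supseteq S$ with $\delta(B), \delta(C) \leq 1$. Condition \eqref{eq:union} gives $t$ with $\delta(B \cup (C+t)) \leq 1$. This union contains $\{0,u+t\}$ and $\{t,u\} = \{0,u-t\}+t$, so both $u+t$ and $u-t$ lie in $K_{\{0\}}$. By the choice of $u$,
\[2\|u\|^2 + 2\|t\|^2 = \|u+t\|^2 + \|u-t\|^2 \leq 2\|u\|^2.\]
Thus $t=0$ and $\delta(B \cup C) \leq 1$. In other words, the finite supersets of $S$ with diversity at most one are closed under finite unions. If $A \subseteq K$ then each $S \cup \{x\}$ with $x \in A$ is such a set, and so $\delta(A) \leq \delta(S \cup A) \leq 1$. With translation invariance, this proves \eqref{eq:claim}.

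By Lemma~\ref{lem:KS}(b), $K$ is convex and compact. A small positive multiple of the vertex set of a $d$-simplex has diversity at most one, so by \eqref{eq:claim} $K$ contains a $d$-simplex and is a convex body. Finally, applying \eqref{eq:claim} to $\lambda^{-1}A$ shows for $\lambda>0$ that a translate of $A$ lies in $\lambda K$ exactly when $\delta(A) \leq \lambda$. For $\lambda=0$ the same statement is (D1). Hence $R(A,K) = \delta(A)$, and both sides vanish when $A$ is empty.
\end{proof}

For example, if $\delta$ is the classical circumradius then $u$ is any vector of length $2$, and $K$ is the unit ball centered at $u/2$.

Since $u$ is defined by the values of $\delta$ on pairs, and $K$ by its values on triples, the proof also gives the following fact. It can be deduced from Webster's result as well.

\begin{cor}
Two Minkowski diversities on $\RR^d$ which agree on all sets of at most three points are equal.
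\end{cor}

\section{Extension to bounded sets}

The passage from finite to bounded sets is by approximation with finite nets. This argument is essentially the one in \cite{BHMT}, and Theorem~\ref{thm:main} does not depend on it.

\begin{thm} \label{thm:bounded}
A real-valued function $f$ on the bounded subsets of $\RR^d$ equals $R(\cdot,K)$ for some convex body $K$ if and only if it is monotonic and sublinear and its restriction to finite sets is a Minkowski diversity.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{prop:R}(a) and (c). Conversely, let $f$ be monotonic and sublinear, and suppose that it agrees with $g = R(\cdot,K)$ on finite sets. Write $\sB$ for the Euclidean unit ball. Given a bounded set $A$ and $\epsilon>0$, choose a finite $F \subseteq A$ with $A \subseteq F + \epsilon\sB$. Then
\[f(A) \leq f(F) + \epsilon f(\sB) = g(F) + \epsilon f(\sB) \leq g(A) + \epsilon f(\sB).\]
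Letting $\epsilon \rightarrow 0$ gives $f \leq g$. As $g$ is also monotonic and sublinear, the same argument gives $g \leq f$.
\end{proof}

\section{An open problem}

Suppose that a sublinear diversity satisfies \eqref{eq:union} only after the right-hand side is multiplied by a constant $c>1$. For $c=2$ this is no restriction, as we can translate $A$ and $B$ to share a point and apply (D2). For smaller $c$, within what factor, in terms of $c$ and $d$, must $\delta$ agree with some Minkowski diversity? The proof of Theorem~\ref{thm:main} does not answer this, since the translation $t$ need no longer vanish and errors can accumulate over repeated unions.

\end{document}
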